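# Single ion anisotropy of Mn doped GaAs bounded beyond the molecular field

Claude

*Autonomous unpublished manuscript*

*The crystal field parameters measured by EPR are related to the anisotropy of the ferromagnetic phase without assuming saturation or a molecular field. For a quantum Heisenberg ferromagnet with any spin, geometry, disorder and temperature, we prove that every single ion anisotropy coefficient lies between two explicit functions of the local magnetization. The upper one is the Callen–Callen curve and is attained. The lower one is nonnegative and is exact to second order at saturation. For two-ion anisotropy the* $m^2$ *law is also an upper bound. With the published EPR parameters of Ga*$_{1-x}$*Mn*$_x$*As at* $x=0.035$*, the first-order axial and cubic single ion fields cannot change sign and cannot exceed about 14 mT and 3 mT.*

In Ga$_{1-x}$Mn$_x$As, holes couple randomly placed Mn spins $S=5/2$ into a ferromagnet. Its easy axis can be controlled by strain and doping. Part of the anisotropy comes from the holes [1,2], and part from the crystal field acting on each ion.

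Fedorych *et al.* [3] measured the crystal field by electron paramagnetic resonance (EPR) in dilute layers. They obtained the cubic constant $a=-14.1\cdot10^{-4}$ cm$^{-1}$ and the axial constant $D=(0.09x+1.05\cdot10^{-4})$ cm$^{-1}$. Assuming saturated spins, they estimated a single ion field of about 10 mT at $x=0.035$ and judged it an important contribution. Sawicki *et al.* [4] later computed the magnetization dependence of the cubic term in the molecular field approximation. Neither calculation controls the spin correlations of a disordered ferromagnet.

This is an old problem. The power law $m^{l(l+1)/2}$ for anisotropy of rank $l$ describes the neighborhood of saturation [5,6]. At other magnetizations one uses the moments of a free spin in an effective field [6,7], the Callen–Callen curves. Callen and Shtrikman [8] showed that a large class of approximate theories gives these same curves. Two-ion anisotropy scales as $m^2$ in the molecular field, while Green's function theory and simulations for classical spins give an exponent near 2.3 [9]. To our knowledge, even the sign of the error of these laws has not been established for quantum ferromagnets. In this paper we prove that the molecular field laws are upper bounds, and we supply lower bounds. No new measurements are reported.

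We consider $N$ spins $S=n/2$ at inverse temperature $\beta$, with

$$H_0=-\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-\sum_i h_iS_i^{\parallel},\qquad J_{ij}\ge0,\quad h_i\ge h\ge0. \tag{1}$$

Here $S^\parallel=\mathbf e\cdot\mathbf S$ is the component along the field direction $\mathbf e$. The couplings are otherwise arbitrary, and $h_i$ may include a local exchange field. Brackets denote thermal averages for $H_0$. The perturbation is $V=\sum_iV_i$, where for Mn

$$V_i=D\left[S_z^2-\tfrac13S(S+1)\right]+\tfrac a6\left[S_x^4+S_y^4+S_z^4-\tfrac15S(S+1)(3S^2+3S-1)\right].$$

By axial symmetry the density matrix of an ion is diagonal, with probabilities $p_k$ for $S^\parallel=S-k$, $k=0,\dots,n$. By the Wigner–Eckart theorem, the average of an operator of rank $l$ is its value in the saturated state times

$$q_l=\sum_k p_k\,t_l(k).$$

Here $t_l$ is the discrete Chebyshev polynomial of degree $l$, with $t_l(0)=1$. In particular $q_1=m=\langle S^\parallel\rangle/S$. For $S=5/2$ we have $t_2=(1,-\frac15,-\frac45,-\frac45,-\frac15,1)$ and $t_4=(1,-3,2,2,-3,1)$. With bars denoting averages over the ions, the first-order anisotropy energy is

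$$\langle V\rangle/N=5D\,\bar q_2\,e_z^2-\tfrac52a\,\bar q_4\,(e_x^2e_y^2+e_y^2e_z^2+e_z^2e_x^2)+\text{const}. \tag{2}$$

Two curves enter the result. The Callen–Callen curve $C_l(m)$ is traced by $(m,q_l)$ for $p_k\propto\lambda^k$, $0\le\lambda\le1$. The polygon $L_l(m)$ joins the points

$$\left(\frac{I_1(r)}{I_1(n)},\ \frac{I_l(r)}{I_l(n)}\right),\quad r=0,\dots,n,\qquad I_l(r)=\frac{r!\,(r+1)!}{(r-l)!\,(r+l+1)!},$$

with $I_l(r)=0$ for $r<l$. For $S=5/2$ its vertices are:

| $m$ | 0 | 7/15 | 7/10 | 21/25 | 14/15 | 1 |
|---|---|---|---|---|---|---|
| $L_2$ | 0 | 0 | 7/25 | 14/25 | 4/5 | 1 |
| $L_4$ | 0 | 0 | 0 | 0 | 1/3 | 1 |

The following four statements hold for every Hamiltonian (1). Their proofs are given below.

**(i)** For each ion there are numbers $0\le\lambda_j\le e^{-\beta h}$ such that

$$\sum_{k=0}^n\binom nk p_k\,t^k=p_0\prod_{j=1}^n(1+\lambda_jt). \tag{3}$$

The Callen–Shtrikman form is the special case of equal $\lambda_j$.

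**(ii)** For each ion and $2\le l\le n$,

$$0\le L_l(m)\le q_l\le C_l(m). \tag{4}$$

If $m_0$ is the magnetization of a free spin in the field $h$, the sample averages obey

$$L_l(\bar m)\le\bar q_l\le 1-\frac{1-\bar m}{1-m_0}\,[1-C_l(m_0)]\le\bar m. \tag{5}$$

**(iii)** For $i\ne j$, with $S^\perp$ one transverse component,

$$0\le q_{ij}\equiv\frac{\langle S_i^\parallel S_j^\parallel\rangle-\langle S_i^\perp S_j^\perp\rangle}{S^2}\le m_im_j. \tag{6}$$

A pseudo-dipole coupling $\Gamma[(\mathbf d\cdot\mathbf S_i)(\mathbf d\cdot\mathbf S_j)-\frac13\mathbf S_i\cdot\mathbf S_j]$ along a unit vector $\mathbf d$ has the average $\Gamma S^2q_{ij}[(\mathbf d\cdot\mathbf e)^2-\frac13]$. Thus $q_{ij}$ is the two-ion anisotropy coefficient.

**(iv)** Let the $V_i$ be any Hermitian single ion operators with $\|V_i\|\le v$. For an integer $M\ge1$, put $\tau=\beta/M$ and $v_0=\tau^{-1}\ln[1+\tanh^n(\tau h/2)]$. If $v<v_0$, the free energies $F_0$ of $H_0$ and $F$ of $H_0+V$ satisfy

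$$0\le F_0+\langle V\rangle-F\le\frac{2Nv^2}{v_0-v}. \tag{7}$$

The error per ion of Eq. (2) is therefore bounded independently of the exchange and of the sample size. The bounds (4)–(6) survive the limits $N\to\infty$ and then $h\to0^+$, so they also apply to the spontaneously magnetized state.

We start from the Lee–Yang method of Asano [10] and of Suzuki and Fisher [11], which has recently been developed for Gibbs operators and their spectra [12,13]. That method excludes zeros from a disk. The extra step here is a nonunitary rotation, allowed by the isotropy of the exchange, which confines the zeros of local polynomials to a ray. It is related in spirit to the preservation of real stability by the exclusion process [14].

Represent each ion by $n$ spins $1/2$, called legs, and let $\Pi$ project on states symmetric in the legs of every ion. Label a leg by 0 if it is parallel to $\mathbf e$ and by 1 otherwise. Let $X_{\mu\nu}$ exchange two legs. Then $\boldsymbol\sigma_\mu\cdot\boldsymbol\sigma_\nu=2X_{\mu\nu}-1$. Also, $\Pi$ is the limit as $s\to\infty$ of $\exp[s\sum(X_{\mu\nu}-1)]$, summed over pairs of legs in the same ion. By the Trotter formula, $\Pi e^{-\beta H_0}$ therefore belongs to the set $\mathcal B$ of limits of positive multiples of products of

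$$1+\epsilon X_{\mu\nu}\quad(\epsilon>0),\qquad R_\mu(r)=\mathrm{diag}(1,r)_\mu\quad(0<r\le1). \tag{8}$$

To an operator $A$ on legs assign the symbol $\sum A_{\alpha\alpha'}z^\alpha w^{\alpha'}$, where $\alpha,\alpha'$ are strings of labels. Write $A\in\mathcal L$ if $A=0$, or if the symbol has no zero when all $|z_\mu|,|w_\mu|<1$. The class $\mathcal L$ is closed under tensor products and, by Hurwitz's theorem, under limits.

It is also closed under products and partial traces, by Asano's contraction. If $f(z,w)=c_0+c_1z+c_2w+c_3zw$ has no zero for $|z|,|w|<1$, the product of the roots of $f(z,z)$ shows that $|c_3|\le|c_0|\ne0$. Hence

$$c_0+sc_3\neq0\quad\text{for }|s|<1. \tag{9}$$

The limit $s\to1$ sums over one pair of indices.

Both factors (8) lie in $\mathcal L$. The second has the symbol $1+rzw$. The first has the symbol

$$(1+z_1w_1)(1+z_2w_2)+\epsilon(1+z_1w_2)(1+z_2w_1).$$

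A zero would make the cross ratio of $z_1,z_2$ and $-1/w_1,-1/w_2$ negative. The four points would then lie on a circle, with the two pairs alternating. This is impossible, because a circle meets the unit disk in a single arc. Thus $\mathcal B\subset\mathcal L$.

Now conjugate every leg with $G=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The exchange factors do not change. The operator $GR(r)G^{-1}$ has the symbol $1+z(1-r+rw)$, which has no zero for $|z|,|w|<1$. The conjugate of every $B\in\mathcal B$ is therefore in $\mathcal L$.

Let $\rho\ne0$ be the partial trace of such a $B$ onto $K$ legs. Conjugation commutes with the partial trace, so the conjugate of $\rho$ is in $\mathcal L$. Since $\rho$ conserves the number $|\alpha|$ of reversed legs, the symbol of its conjugate at $z_\mu=z$, $w_\mu=w$ is

$$(1+z)^K\,\Phi\!\left(\frac{z(w-1)}{1+z}\right),\qquad \Phi(t)=\sum_kt^k\sum_{|\alpha|=|\alpha'|=k}\rho_{\alpha\alpha'}.$$

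The argument of $\Phi$ is $-\zeta/\zeta'$, where $\zeta=z/(1+z)$ fills the half-plane $\mathrm{Re}\,\zeta<\frac12$ and $\zeta'=1/(1-w)$ fills $\mathrm{Re}\,\zeta'>\frac12$. A given $t$ is reached if some such $\zeta'$ has $\mathrm{Re}(-t\zeta')<\frac12$. For real $t>-1$, take $\zeta'$ slightly above $\frac12$. For nonreal $t$, take $\zeta'=1+iy$ with a suitable real $y$. We conclude that

$$\text{all zeros of }\Phi\text{ lie in }(-\infty,-1]. \tag{10}$$

To obtain (i), take $B=\Pi e^{-\beta H_0}e^{-\beta hS_i^\parallel}$ and keep the legs of ion $i$. This operator is in $\mathcal B$, because the uniform part $h\sum_jS_j^\parallel$ of the field commutes with the rest of $H_0$ and can be factored out. Its polynomial $\Phi$ is proportional to $\sum_k\binom nkp_k(e^{\beta h}t)^k$, so (10) gives (3).

We turn to (ii). Let $Q(u)$ be the expectation of the density matrix of the ion in a coherent state at the angle $\arccos u$ from $\mathbf e$. By (3),

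$$Q(u)=\sum_kp_k\binom nk\Big(\frac{1+u}2\Big)^{n-k}\Big(\frac{1-u}2\Big)^k\propto\prod_{j=1}^n(1+b_ju),$$

where $b_j=(1-\lambda_j)/(1+\lambda_j)$ lies in $[\tanh(\beta h/2),1]$. The integral of coherent state projectors against the Legendre polynomial $P_l$ is an operator of rank $l$. Consequently

$$q_l=\frac1{I_l(n)}\,\frac{\int QP_l\,du}{\int Q\,du}, \tag{11}$$

with all integrals over $[-1,1]$. The constant is fixed by the saturated state, since $I_l(r)$ is the mean of $P_l$ for the weight $(1+u)^r$.

From now on let the $b_j$ range over $[0,1]$. The magnetization increases strictly with each $b_j$, because its derivative is proportional to the covariance of the increasing functions $u$ and $u/(1+b_ju)$.

All comparisons follow from one rule. *Let $g$ be a product of factors $1+bu$ with $0\le b\le1$, and let $d$ be a real polynomial of degree at most two. If $\int gd=\int gud=0$ and $d(u_0)\ge0$ at some $u_0\le-1$, then*

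$$\int g\,d\,P_l\,du\ge0\qquad(l\ge2). \tag{12}$$

To prove it, expand $d=\sum_{k\le2}d_k\hat P_k$ in orthonormal Legendre polynomials. Unless $d=0$, the two orthogonality conditions force two sign changes in $(-1,1)$. The condition at $u_0$ then gives $d_2>0$.

In this basis, multiplication by $1+bu$ is a positive definite tridiagonal matrix with nonnegative entries. Every minor of a tridiagonal matrix is zero or a product of principal minors and off-diagonal entries [15], so all minors are nonnegative. By the Cauchy–Binet formula, the same holds for the product matrix $\mathcal M_{jk}=\int g\hat P_j\hat P_k$. Cramer's rule gives

$$\det\mathcal M\binom{0,1}{0,1}\int g\,d\,\hat P_l\,du=d_2\,\det\mathcal M\binom{0,1,l}{0,1,2}\ge0,$$

where the upper and lower indices label rows and columns. The determinant on the left is a positive Gram determinant, and (12) follows.

We now vary two parameters at a time, as in Hoeffding's treatment of independent trials [16]. Suppose that $(b_1,b_2)$ is replaced by $(b_1',b_2')$ at fixed $m$, with $b_1>0$ and $b_1\ge\max(b_1',b_2')$. The new normalized $Q$ minus the old one has the form $gd$, where $g$ contains the other factors. It has zero integral and zero first moment, and $d(-1/b_1)\ge0$. By (11) and (12), this replacement does not decrease $q_l$.

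For the upper bound, let $b$ be the common value of $n$ equal parameters that gives the same $m$. If the $b_j$ are not all equal, some pair has $b_1>b>b_2$. Lower $b_1$ and raise $b_2$ at fixed $m$ until one of them reaches $b$. After at most $n$ such steps, $Q\propto(1+bu)^n$, which means $p_k\propto\lambda^k$. Hence $q_l\le C_l(m)$.

For the lower bound, take two parameters with $1>b_1\ge b_2>0$. Raise $b_1$ and lower $b_2$ at fixed $m$ until $b_1=1$ or $b_2=0$. This is the reverse replacement, so $q_l$ does not increase. The process ends at $Q\propto(1+u)^r(1+bu)$ with $r<n$. This is a mixture of $(1+u)^r$ and $(1+u)^{r+1}$, so its point $(m,q_l)$ lies on $L_l$. This proves (4).

The same rule shows that both curves are convex. For $L_l$, take $g=(1+u)^r$. Form the mixture of the normalized weights $g$ and $g(1+u)^2$ that has the same mean as $g(1+u)$, and subtract the latter, normalized. The difference is $gd$ with $d(-1)\ge0$, so each vertex lies on or below the chord of its neighbors.

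For $C_l$, differentiate the normalized weight $(1+bu)^n$ twice with respect to $m$. The result is $(1+bu)^{n-2}d(u)$, with zero integral, zero first moment and $d(-1/b)>0$. Thus $C_l''\ge0$.

Finally, $b_j\ge\tanh(\beta h/2)$ implies $m_i\ge m_0$. Jensen's inequality for $L_l$ and the chord of $C_l$ over $[m_0,1]$ give the first two inequalities in (5). The last one follows from $C_l(m_0)\le m_0$, which is convexity again.

For (iii), keep one leg $\mu$ of ion $i$ and one leg $\nu$ of ion $j$. Their density matrix has diagonal elements $p_{00},p_{01},p_{10},p_{11}$ and an element $\xi$ connecting 01 and 10. We have $\xi\ge0$, because the factors (8) have nonnegative entries. By the symmetry among legs,

$$\langle S_i^\parallel S_j^\parallel\rangle/S^2=p_{00}+p_{11}-p_{01}-p_{10},\qquad\langle S_i^\perp S_j^\perp\rangle/S^2=2\xi.$$

Multiplying $\Pi e^{-\beta H_0}$ on both sides by $R_\mu(r)R_\nu(r')$ keeps it in $\mathcal B$. Hence (10) applies to

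$$\Phi(t)=p_{00}+(r^2p_{10}+r'^2p_{01}+2rr'\xi)\,t+r^2r'^2p_{11}\,t^2.$$

For $r=r'=1$, it gives $q_{ij}=\Phi(-1)\ge0$. For general $r,r'$ the discriminant is nonnegative, and minimizing over the arbitrary ratio $r/r'$ yields $\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}}\le\xi$. Since $\sqrt{p_{00}p_{11}}+\sqrt{p_{01}p_{10}}\le\frac12$,

$$\langle S_i^\parallel S_j^\parallel\rangle/S^2-m_im_j=4(p_{00}p_{11}-p_{01}p_{10})\le2\xi.$$

This proves (6). It says that the connected longitudinal correlation never exceeds the transverse one. Comparisons between the components of classical vector spins go back to Refs. [17,18].

It remains to prove (iv). The left inequality in (7) is the Peierls–Bogoliubov inequality. For the right one, put

$$Z(s)=\mathrm{Tr}\,(e^{-\tau H_0}e^{-s\tau V})^M.$$

The Araki–Lieb–Thirring inequality [19] states that $\mathrm{Tr}(AB)^{kM}\le\mathrm{Tr}(A^kB^k)^M$ for positive $A,B$ and integers $k\ge1$. With the Trotter formula it gives $e^{-\beta F}\le Z(1)$.

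We claim that $Z(s)\ne0$ for complex $|s|<v_0/v$. Write $e^{-s\tau V_i}=1+W_i$ and $r=e^{-\tau h}$. Then $\|W_i\|<[(1-r)/(1+r)]^n$. Factor the uniform field out of $e^{-\tau H_0}$ and place half of it on each side of $1+W_i$. This gives an operator on the symmetric states of ion $i$,

$$A_i=R(\sqrt r)^{\otimes n}(1+W_i)R(\sqrt r)^{\otimes n}.$$

At equal variables with $|z|,|w|\le1$, its symbol is $(1+rzw)^n$ plus a term of modulus at most $\|W_i\|(1+r)^n<(1-r)^n$. It is therefore nonzero on slightly larger disks as well.

By the Grace–Walsh–Szegő theorem [20], a symmetric multiaffine polynomial has no zero in a product of equal disks if it has none at equal variables in that disk. Applying this to the $z_\mu$ and then to the $w_\mu$ shows that $A_i=A_i'R(r')^{\otimes n}$, with $A_i'\in\mathcal L$ and some $r'<1$. Up to a positive constant, $Z(s)$ is thus the trace of an element of $\mathcal L$ multiplied by $R(r')$ on every leg. That element is nonzero, being invertible on the range of $\Pi$. Repeated use of (9) proves the claim.

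The function $\varphi(s)=\ln[Z(s)/Z(0)]$ is therefore analytic for $|s|<v_0/v$, with $Z(0)=e^{-\beta F_0}$ and $\varphi'(0)=-\beta\langle V\rangle$. Hölder's inequality gives $\mathrm{Re}\,\varphi\le\beta Nv_0$. By Carathéodory's inequality, the $k$th Taylor coefficient of $\varphi$ has modulus at most $2\beta Nv_0(v/v_0)^k$. Summing over $k\ge2$ at $s=1$ gives (7).

The upper bounds cannot be improved. Uncoupled spins attain them in (4) and (6). A mixture of uncoupled spins with $h_i=h$ and $h_i\to\infty$ approaches the chord in (5).

The lower bound in (4) cannot be improved at second order in $\delta=1-m$. To see this, take two ions with $S\ge1$, $h_1=0$ and $0<J\ll h_2$. Second-order perturbation theory gives the lowest excitation energy with $k\le n$ reversals as

$$E_k=JSk-\frac{J^2\,nk(n-k+1)}{4h_2}+O(J^3).$$

Thus $E_2-2E_1=nJ^2/2h_2+O(J^3)>0$, and all other levels with two or more reversals lie higher than $E_2$. As $\beta\to\infty$, ion 1 therefore has $\sum_{k\ge2}p_k=o(p_1^2)$. Since $t_l(1)=1-l(l+1)/n$,

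$$q_l=1-\tfrac12l(l+1)\,\delta+o(\delta^2),$$

which is the last side of $L_l$. This value lies below $m^{l(l+1)/2}$, whereas a free spin has $C_2=1-3\delta+3n\delta^2/(n-1)+\dots>m^3$. The $m^3$ law is consequently neither an upper nor a lower bound for quantum spins. We do not know the best lower bound away from saturation.

For Mn the allowed intervals are narrow. At $m=67/105\approx0.64$, corresponding to $\lambda=1/2$, Eq. (4) gives

$$0.205\le q_2\le0.315,\qquad0\le q_4\le0.048.$$

Positivity of the density matrix alone would allow any $q_2$ between $-0.08$ and 1, and $q_4$ as low as $-2.6$.

The anisotropy fields are twice the coefficients in (2) divided by the moment per ion. From (5),

$$\frac{4D}{g\mu_B}\frac{L_2(\bar m)}{\bar m}\le H_{\rm ax}=\frac{4D}{g\mu_B}\frac{\bar q_2}{\bar m}\le\frac{4D}{g\mu_B},\qquad 0\le H_{\rm cub}=\frac{2|a|}{g\mu_B}\frac{\bar q_4}{\bar m}\le\frac{2|a|}{g\mu_B}.$$

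At saturation the axial field contains the usual factor $2S-1=4$, in place of the factor $S$ used in Ref. [3]. For $x=0.035$ and $g=2$, the EPR parameters give $H_{\rm ax}\le14$ mT and $H_{\rm cub}\le3.1$ mT at every temperature. Whenever $\bar m\ge21/25$, they also give $H_{\rm ax}\ge9.2$ mT.

Equation (7) controls the higher orders. Here $v\le\frac{10}3D+2|a|$, which corresponds to less than 15 mT. In a field of 5 T at $\beta h=3$, the choice $M=1$ gives $v_0=0.158h$. The error is then below 0.6 mT, compared with $5D/g\mu_B\approx17$ mT. At lower temperatures, the choice $M=\lfloor\beta h/3\rfloor$ keeps $v_0>h/13$. In weak fields the condition $v<v_0$ can fail, and our statements then concern only the first-order coefficients.

Ferromagnetic resonance in compressively strained layers gives axial fields of order 0.1 T and more [21]. The single ion term is a small part of this, in agreement with the hole-based theories [1,2]. The bounds show that no pattern of ferromagnetic couplings or thermal fluctuations can make it larger than its saturated value. They also show that the cubic term never favors $\langle110\rangle$ over $\langle100\rangle$. It cannot by itself produce the switching observed in Ref. [4], even beyond the molecular field.

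These numbers inherit the signs and the linear extrapolation of $D(x)$ from Ref. [3]. The proofs require $J_{ij}\ge0$. They do not cover antiferromagnetic Mn pairs, negative RKKY tails, or holes treated as dynamical particles.

Concluding, the crystal field measured on isolated ions determines two-sided bounds on the single ion anisotropy of any quantum Heisenberg ferromagnet built from them. The Callen–Callen curves, previously approximations, are the exact upper envelope at given local magnetization, for every spin and rank. The $m^2$ law plays the same role for two-ion anisotropy, and none of these coefficients can change sign.

---

[1] T. Dietl, H. Ohno, and F. Matsukura, Phys. Rev. B **63**, 195205 (2001).

[2] M. Abolfath, T. Jungwirth, J. Brum, and A. H. MacDonald, Phys. Rev. B **63**, 054418 (2001).

[3] O. M. Fedorych, E. M. Hankiewicz, Z. Wilamowski, and J. Sadowski, arXiv:cond-mat/0106227 (2001).

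[4] M. Sawicki, O. Proselkov, C. Sliwa, P. Aleshkevych, J. Z. Domagala, J. Sadowski, and T. Dietl, arXiv:1802.00076 (2018).

[5] N. Akulov, Z. Phys. **100**, 197 (1936); C. Zener, Phys. Rev. **96**, 1335 (1954).

[6] H. B. Callen and E. Callen, J. Phys. Chem. Solids **27**, 1271 (1966).

[7] W. P. Wolf, Phys. Rev. **108**, 1152 (1957).

[8] H. B. Callen and S. Shtrikman, Solid State Commun. **3**, 5 (1965).

[9] R. F. L. Evans, L. Rózsa, S. Jenkins, and U. Atxitia, arXiv:2002.02548 (2020).

[10] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970).

[11] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[12] B. Wong, S. Bravyi, D. Gosset, and Y. Liu, arXiv:2602.03605 (2026).

[13] D. Wei, arXiv:2609.26802 (2026).

[14] J. Borcea, P. Brändén, and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[15] F. R. Gantmacher and M. G. Krein, *Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems* (AMS Chelsea, Providence, 2002).

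[16] W. Hoeffding, Ann. Math. Statist. **27**, 713 (1956).

[17] H. Kunz, C.-E. Pfister, and P. A. Vuillermot, Phys. Lett. A **54**, 428 (1975).

[18] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).

[19] H. Araki, Lett. Math. Phys. **19**, 167 (1990).

[20] Q. I. Rahman and G. Schmeisser, *Analytic Theory of Polynomials* (Oxford University Press, Oxford, 2002).

[21] X. Liu, Y. Sasaki, and J. K. Furdyna, Phys. Rev. B **67**, 205204 (2003).
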